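\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{defn}[prop]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Qm}{Q_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The tadpole problem for D7-branes in Calabi-Yau orientifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

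\begin{document}

\begin{abstract}
The tadpole conjecture predicts that a flux which fixes all the moduli of a D7-brane has charge at least proportional to their number. We prove such a bound, with an explicit constant, in the Sen limit of F-theory over any weak Fano threefold with base point free anticanonical system. The flux may be dual to curves of any genus, which is the case left open by Bena, Brodie and Gra\~na. When the base and the surface wrapped by the brane have Picard number one, we show that no Freed-Witten flux allowed by tadpole cancellation fixes all the moduli.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $B$ be a smooth complex projective threefold whose anticanonical bundle $L=-K_B$ is big and base point free, and put $k=L^3$. Examples are the toric weak Fano threefolds and the Fano threefolds of Picard number one.

Bena, Bl\aa b\"ack, Gra\~na and L\"ust conjecture that a flux which stabilizes all $n$ moduli of a D7-brane has charge $Q>\alpha n$, for a constant $\alpha>0$ \cite{BBGL}. Since tadpole cancellation bounds $Q$ from above, they expect that complete stabilization is impossible when $n$ is large. We study this problem in Sen's limit \cite{Sen} of F-theory over $B$, in the formulation of \cite{CDE,BBG}. There it is a question about isolated points of Noether-Lefschetz loci. We return to the conjecture in Section \ref{sec:tadpole}.

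Fix $h\in H^0(B,2L)$ with smooth zero divisor. It defines a Calabi-Yau double cover $X=\{\xi^2=h\}$ of $B$. A D7-brane is given by sections $\eta\in H^0(B,4L)$ and $\zeta\in H^0(B,6L)$. It wraps the surface
$$
\Sigma=\{\eta^2=h\zeta\}\ \subset\ B,
$$
and its gauge field lives on the double cover
\begin{equation}\label{S}
S=\{\xi^2=h,\ \ \xi w=\eta,\ \ w^2=\zeta\}\ \subset\ \Tot(L\oplus3L),
\end{equation}
which carries the involution $\sigma(\xi,w)=(-\xi,-w)$. We always assume that $S$ is a smooth surface and that $\Delta=\{h=\eta=0\}$ is a smooth curve. These conditions define a dense open set $U$ of pairs $(\eta,\zeta)$. The substitutions
\begin{equation}\label{gauge}
(\eta,\zeta)\longmapsto\big(\lambda\eta+h\phi,\ \lambda^2\zeta+2\lambda\eta\phi+h\phi^2\big),
\qquad\lambda\in\CC^*,\ \phi\in H^0(B,2L),
\end{equation}
do not change the brane. The number of moduli that remain, and the largest charge permitted by tadpole cancellation, are
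$$
n=58k+16\qquad\text{and}\qquad\Qm=15k+12
$$
respectively \cite[(2.8), (2.10)]{BBG}.

\begin{defn}\label{def:flux}
A \emph{flux} is a class
$$
F=\tfrac12\big(c_1(\cL)-\sigma^*c_1(\cL)\big)\ \in\ H^2(S,\Q),
$$
where $\cL$ is a line bundle on $S$ with $\cL\otimes\sigma^*\cL\cong\O_S(mL)$ for some $m\in\Z$. We call $F$ \emph{integral} if $m$ can be taken even, and \emph{Freed-Witten} if $m$ can be taken odd. Its \emph{charge} is
$$
Q=-\tfrac14F^2.
$$
Let $\NL(F)$ be the germ at $(\eta,\zeta)$ of the subset of $U$ on which $F$ remains of type $(1,1)$. The flux is \emph{rigid} if $\NL(F)$ is, as a set, the germ of the orbit \eqref{gauge}.
\end{defn}

We will see that $K_S=7L$. So Freed-Witten fluxes lie in $H^2(S,\Z)+K_S/2$, as \cite{FW} requires when there is no $B$-field. The fluxes $\gamma-\sigma\gamma$ attached to curves $\gamma\subset S$ in \cite{CDE,BBG} are integral. The two notions agree when $L$ is divisible by $2$, as it is on $\P^3$. Rigidity is the weakest sense in which $F$ can stabilize all the moduli, since we do not ask that they be massive.

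\begin{theorem}\label{thm:linear}
Every rigid flux satisfies
$$
Q\ \ge\ \frac{16k+46}3\ >\ \frac n{11}\,.
$$
Every rigid Freed-Witten flux satisfies
$$
Q\ \ge\ \frac{41k+86}6\ >\ \frac n9\,.
$$
\end{theorem}

Collinucci, Denef and Esole \cite{CDE} treat rational curves $\gamma$ when $B=\P^3$. For weak Fano $B$, and $\gamma$ of genus $g$ and degree $d=L\cdot\gamma$, Bena, Brodie and Gra\~na \cite{BBG} find that $F=\gamma-\sigma\gamma$ fixes at most $8d+1$ moduli and has $Q\ge\frac72d+1-g$. For fixed $g$ this gives the conjecture, with $\alpha=7/16$. Two things stand in the way of extending it to all fluxes.

\begin{itemize}
\item The bound on $Q$ says nothing once $g$ is comparable to $\frac72d$. An unbounded region of pairs $(d,g)$ is left open in \cite{BBG}.
\item The locus of branes containing $\gamma$ can be much smaller than $\NL(F)$, because $\gamma$ may move with the brane.
\end{itemize}

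We therefore work with the line bundle rather than with a curve. For a Freed-Witten flux we can arrange that $\cL\otimes\sigma^*\cL\cong K_S$. Then Serre duality gives $h^0(\cL)=h^2(\cL)$, while Riemann-Roch gives
\begin{equation}\label{magic}
\chi(\cL)=2(\Qm-Q)+8.
\end{equation}
So $\cL$ has at least four sections whenever the flux obeys the tadpole bound. We use two of them as generators in a presentation of the pushforward of $\cL$ to $X$, and vary the presentation in a way which preserves the form $\eta^2-h\zeta$ of its determinant. The outcome is Proposition \ref{deform}:
\begin{center}
\emph{two sections of $\cL$ whose ratio is not $\sigma$-invariant give a flat direction.}
\end{center}
Theorem \ref{thm:linear} follows by bounding linear systems on $\Sigma$.

Describing a sheaf on a surface by a two-term complex on the threefold, and deforming it by varying the differential, is a familiar device. It appears as tachyon condensation in \cite{CDE} and through Joyce-Song pairs in \cite{GST}. Self-dual sheaves on nodal surfaces go back at least to Catanese \cite{Cat}. For smooth surfaces of large degree in a threefold, Feyzbakhsh and Thomas \cite{FT} bound the self-intersection of Noether-Lefschetz classes by wall-crossing.

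\medskip

The condition that $F$ have type $(1,1)$ concerns only the anti-invariant part of $H^2(S)$. If the invariant part has no extra Hodge classes then we can use the full strength of \eqref{magic}.

\begin{theorem}\label{thm:nogo}
Suppose that $B$ and $\Sigma$ have Picard number one. Then every rigid Freed-Witten flux satisfies
$$
Q\ \ge\ \Qm+3.
$$
In particular no such flux is compatible with tadpole cancellation.
\end{theorem}

\begin{example}\label{P3}
Take $B=\P^3$, so that $X$ is the octic double solid and $\Sigma$ has degree $32$. Here $n=3728$ and $\Qm=972$, and every flux is Freed-Witten. The bounds of \cite{BBG} leave open curves of genus $g\ge660$.
\begin{itemize}
\item Every rigid flux has $Q\ge751>n/5$. This refinement of Theorem \ref{thm:linear} is Proposition \ref{plane}.
\item If $\Sigma$ has Picard number one, every rigid flux has $Q\ge975$.
\end{itemize}
\end{example}

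\section{Proof of Theorem \ref{thm:linear}}\label{sec:linear}

We suppress pullbacks from $B$, and give pulled back line bundles their natural $\sigma$-action. Superscripts $\pm$ denote its eigenspaces. Put
$$
P=\eta^2-h\zeta\ \in\ H^0(B,8L).
$$
Kawamata-Viehweg vanishing, Serre duality and Riemann-Roch give, for all $j\in\Z$,
\begin{equation}\label{KV}
\begin{gathered}
H^1(B,jL)=H^2(B,jL)=0,\\
\chi(B,jL)=\frac{j(j+1)(2j+1)}{12}\,k+2j+1.
\end{gathered}
\end{equation}

The projection $\pi\colon S\to B$ is finite, and $\pi_*\O_S=\O_\Sigma\oplus\cT$. The anti-invariant part $\cT$ is generated by $\xi$ and $w$, subject to $\eta\xi=hw$ and $\zeta\xi=\eta w$. Thus it has a resolution
\begin{equation}\label{res}
0\longrightarrow\O(-5L)\oplus\O(-7L)\longrightarrow\O(-L)\oplus\O(-3L)\longrightarrow\cT\longrightarrow0.
\end{equation}
By \eqref{KV} and \eqref{res}, $S$ is connected, $H^1(\O_S)=0$, and
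\begin{equation}\label{sections}
\begin{aligned}
H^0(S,jL)^+&=H^0(B,jL)\qquad\text{for }j<8,\\
H^0(S,7L)^-&=w\,H^0(B,4L)+\xi\,H^0(B,6L).
\end{aligned}
\end{equation}
The canonical bundle of $\Tot(L\oplus3L)$ is $-5L$, and the equations \eqref{S} have total degree $12L$. Together with \eqref{KV} and \eqref{res} this gives
\begin{equation}\label{numbers}
K_S=7L,\qquad(L|_S)^2=16k,\qquad\chi(\O_S)=128k+32.
\end{equation}

The fixed points of $\sigma$ lie over $\{h=\eta=\zeta=0\}$. Smoothness of $S$ means that this intersection is transverse, so there are $48k$ of them. The curve $\Delta$ is connected by \eqref{KV}, and
$$
\Gamma=\{\xi=0\}\ \subset\ S
$$
is its double cover branched at these points. So $\Gamma$ is smooth and irreducible. By adjunction,
\begin{equation}\label{genera}
g(\Delta)=20k+1,\qquad g(\Gamma)=64k+1.
\end{equation}

Now let $\cL$ be as in Definition \ref{def:flux}. Then $c_1(\cL)=F+mL/2$, and $F$ is orthogonal to every class from $B$. So \eqref{numbers} gives
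\begin{equation}\label{RR}
\chi(\cL)=30k+32-2Q+2k(m-7)^2.
\end{equation}
Twisting $\cL$ by $L$ adds $2$ to $m$ and does not change $F$. \emph{For a Freed-Witten flux we always take $m=7$.} Then \eqref{RR} is \eqref{magic}. Moreover $h^2(\cL)=h^0(\sigma^*\cL)=h^0(\cL)$, so
\begin{equation}\label{h0}
h^0(\cL)\ \ge\ 15k+16-Q.
\end{equation}

Fix an isomorphism $\cL\otimes\sigma^*\cL\cong\O_S(mL)$, and let $\pair xy$ be the image of $x\otimes\sigma^*y$. We use the same notation when $x,y$ are sections of twists of $\cL$ by line bundles from $B$. We have
\begin{equation}\label{sym}
\sigma^*\pair xy=\pair yx.
\end{equation}
Indeed both sides define isomorphisms $\sigma^*\cL\otimes\cL\to\O_S(mL)$, so they differ by a constant. Taking $x=y$ to be a local generator at a fixed point shows that the constant is $1$.

To a tangent vector $(\dot\eta,\dot\zeta)$ to $U$ we associate
\begin{equation}\label{theta}
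w\dot\eta-\tfrac12\xi\dot\zeta\ \in\ H^0(S,7L)^-.
\end{equation}
By \eqref{S} this vanishes on the tangent vectors $(\lambda\eta+h\phi,\,2\lambda\zeta+2\eta\phi)$ to the orbit \eqref{gauge}. So $F$ is not rigid if $\NL(F)$ contains an arc for which \eqref{theta} is nonzero. We construct two kinds of arc. Along the first a curve stays fixed, as in \cite{CDE}.

\begin{lemma}\label{curve}
Suppose that $F=\frac12(D-\sigma D)$ for an effective divisor $D\subset S$, and that some nonzero $\psi\in H^0(B,6L)$ vanishes on $D$. Then $F$ is not rigid. In particular $F$ is not rigid if it is defined by a line bundle $\cL$ with $m=6$ and $H^0(\cL)\ne0$.
\end{lemma}

\begin{proof}
The surfaces \eqref{S} defined by $(\eta,\zeta+\eps\psi)$ all contain the subschemes $D$ and $\sigma D$ of $\Tot(L\oplus3L)$. So this arc lies in $\NL(F)$. Its section \eqref{theta} is $-\xi\psi/2$, which is nonzero by \eqref{sections}.

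For the last statement take $0\ne s\in H^0(\cL)$, let $D$ be its divisor, and put $\psi=\pair ss$. This lies in $H^0(B,6L)$ by \eqref{sym} and \eqref{sections}.
\end{proof}

Along the second kind of arc the curves move as well. We only need the case $M=\O_B$ until Section \ref{sec:nogo}.

\begin{prop}\label{deform}
Let $F$ be a Freed-Witten flux, and let $M$ be a line bundle on $B$ with $H^1(B,K_B\pm2M)=0$. Suppose that
$$
s\in H^0(\cL(-M))\qquad\text{and}\qquad t\in H^0(\cL(M))
$$
satisfy $\pair st\ne\pair ts$. Then $F$ is not rigid.
\end{prop}

\begin{proof}
By \eqref{sym}, \eqref{sections} and the assumption on $M$ we can write
$$
\pair ss=\psi_1,\qquad\pair tt=\psi_2,\qquad\pair st=\psi+\theta,\qquad\pair ts=\psi-\theta,
$$
where $\psi_1,\psi_2,\psi$ are sections on $B$ of $7L-2M$, $7L+2M$, $7L$ respectively, and
$$
0\ne\theta=wa+\xi b,\qquad a\in H^0(B,4L),\quad b\in H^0(B,6L).
$$
On $S$ we have $\pair ss\pair tt=\pair st\pair ts$. Therefore on $B$ we have
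\begin{equation}\label{rel}
\psi_1\psi_2-\psi^2+\zeta a^2+2\eta ab+hb^2=cP
\end{equation}
for some $c\in H^0(B,6L)$. We will show that $\NL(F)$ contains the arc
\begin{equation}\label{arc}
\eta_\eps=\eta+\eps a,\qquad\zeta_\eps=\zeta-2\eps b-\eps^2c.
\end{equation}
This suffices, since its section \eqref{theta} is $\theta$.

\medskip
Forgetting $w$ gives a finite map $\nu\colon S\to X$ onto the hypersurface $W=\{P=0\}$. It is an isomorphism onto $W$ over $\{\xi\ne0\}$, where $w=\eta/\xi$. As $W\cap\{\xi=0\}$ is a curve, $W$ is integral. Since $\nu_*\O_S=\O_W+w\O_W$, we have
\begin{equation}\label{cond}
\xi\cdot\nu_*\O_S\ \subset\ \O_W(L).
\end{equation}

Put $E=M\oplus M^{-1}$ on $X$. The sections $s,t$ define a map $E\to\nu_*\cL$. Extend it to a surjection from $A_0=E\oplus E'$, where $E'$ is a sum of line bundles negative enough that $H^1(X,E'^\vee\otimes E^\vee)=0$. The sheaf $\nu_*\cL$ is Cohen-Macaulay of codimension one, so we obtain a locally free resolution
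$$
0\longrightarrow A_1\stackrel\Phi\longrightarrow A_0\longrightarrow\nu_*\cL\longrightarrow0.
$$
The divisor of $\det\Phi$ is $W$, so we may identify $\det\Phi$ with $P$.

By \eqref{cond} there is a homomorphism
$$
\nu_*\cL\longrightarrow E^\vee(8L)|_W,\qquad x\longmapsto\big(\xi\pair xs,\ \xi\pair xt\big).
$$
Its composition with $A_0\to\nu_*\cL$ lifts to a map $\Psi\colon A_0\to E^\vee(8L)$ on $X$. On $E'$ a lift exists by our choice of $E'$. On $E$ we use the explicit lift
$$
G=\begin{pmatrix}\xi\psi_1&\xi\psi-u\\ \xi\psi+u&\xi\psi_2\end{pmatrix},
\qquad u=\eta a+hb,
$$
noting that $u=\xi\theta$ on $S$. Now $\Psi\Phi$ vanishes on $W$, so $\Psi\Phi=P\cdot p$ for some $p\colon A_1\to E^\vee$. Let $i\colon E\to A_0$ be the inclusion, and define $J\colon E^\vee\to E$ by $J(x,y)=(y,-x)$. We deform $\Phi$ to
$$
\Phi_\eps=\Phi+\eps\,iJp\ \colon\ A_1\longrightarrow A_0.
$$

Away from $W$ we have $p\,\Phi^{-1}i=G/P$. So Sylvester's determinant identity gives
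$$
\det\Phi_\eps=P\det\Big(\operatorname{id}_E+\frac\eps PJG\Big)
=P+\eps\operatorname{tr}(JG)+\eps^2\,\frac{\det G}P\,.
$$
Here $\operatorname{tr}(JG)=2u$, and \eqref{rel} gives
$$
\det G=h(\psi_1\psi_2-\psi^2)+u^2=P\,(a^2+hc).
$$
Therefore
\begin{equation}\label{det}
\det\Phi_\eps=\eta_\eps^2-h\zeta_\eps.
\end{equation}

\medskip
Let $T\subset\CC$ be the Zariski open set where \eqref{arc} lies in $U$, and let $\cS\to T$ be the corresponding smooth projective family of surfaces \eqref{S}. By \eqref{det}, its open subset $\cS^\circ=\{\xi\ne0\}$ is the hypersurface $\det\Phi_\eps=0$ in $(X\setminus\{\xi=0\})\times T$. This hypersurface is smooth, so $\Phi_\eps$ has corank one along it. Hence the cokernel of $\Phi_\eps$ is a line bundle on $\cS^\circ$, which restricts to $\cL|_{S\setminus\Gamma}$ at $\eps=0$.

Extend it to a line bundle on the smooth variety $\cS$. Since $\Gamma$ is irreducible, the extension restricts on $S$ to $\cL(j\Gamma)$ for some $j\in\Z$. Since $\Gamma$ is $\sigma$-invariant, the anti-invariant part of the first Chern class of the extension restricts to $F$. Thus $F$ has type $(1,1)$ along \eqref{arc}.
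\end{proof}

\begin{cor}\label{ratio}
For a rigid Freed-Witten flux, the ratio of any two nonzero sections of $\cL$ is $\sigma$-invariant. \qed
\end{cor}

\begin{prop}\label{odd}
A rigid Freed-Witten flux has $Q\ge(41k+86)/6$.
\end{prop}

\begin{proof}
Put $v=h^0(\cL)$. By \eqref{h0} it is enough to show that
\begin{equation}\label{vbound}
v\ \le\ \frac{49k+10}6\,.
\end{equation}
We may assume that $v\ge2$. By Corollary \ref{ratio} the rational map defined by $|\cL|$ factors as
$$
S\longrightarrow\Sigma\dashrightarrow Z\subset\P^{v-1},
$$
where the closure $Z$ of the image is an irreducible nondegenerate surface or curve. Let $Y=\{\ell=0\}$ be a general member of $|L|$. It is a smooth K3 surface, and $\ell$ vanishes on no component of the fixed part $D$ of $|\cL|$.

Suppose first that $Z$ is a surface. Two general members of the moving part of $|\cL|$ have no common component, and they differ by the divisor of an invariant function. So each of them is invariant, and $F=\frac12(D-\sigma D)$.

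The sections $\pair st$, for $s,t\in H^0(\cL)$, are invariant. They span a subspace $R\subset H^0(B,7L)$ whose elements vanish on $D$. For a fixed $s_0\ne0$ we have
$$
\pair st=\frac s{s_0}\cdot\frac t{s_0}\cdot\pair{s_0}{s_0},
$$
so $\dim R$ is the number of conditions that $Z$ imposes on quadrics. Cutting $Z$ by two general hyperplanes in turn shows that this is at least $v+(v-1)+(v-2)$.

If an element of $R$ vanishes on $Y$ then it is $\ell\psi$, where $\psi\in H^0(B,6L)$ vanishes on $D$. By Lemma \ref{curve}, $\psi=0$. Hence
$$
3v-3\ \le\ \dim R\ \le\ h^0(Y,7L)=\frac{49k}2+2,
$$
which is \eqref{vbound}.

\medskip
Suppose now that $Z$ is a curve. It has degree at least $v-1$, and it is rational because $H^1(\O_S)=0$. The curve $C=\Sigma\cap Y$ is smooth and connected, with $K_C=8L|_C$. It dominates $Z$, because $|L|$ maps $\Sigma$ onto a surface. On $S$ we have $(c_1(\cL)-D)\cdot L\le56k$, so $\O_Z(1)$ pulls back to a line bundle of degree at most $28k$ on $C$. Therefore $C$ has a map to $\P^1$ of degree at most $28k/(v-1)$.

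By Saint-Donat \cite{SD}, the linear system $|3L|$ on $Y$ is an embedding away from the curves of $L$-degree zero. These curves miss $C$, so $3L|_C$ is very ample. It follows that any three distinct points impose independent conditions on $K_C=3L+3L+2L$. So $C$ has no pencil of degree at most $3$. Thus $v\le7k+1$, which implies \eqref{vbound}.
\end{proof}

An integral flux need not have a self-dual twist. We use the two twists closest to one.

\begin{prop}\label{even}
A rigid integral flux has $Q\ge(16k+46)/3$.
\end{prop}

\begin{proof}
Choose $\cL$ with $m=8$. By Lemma \ref{curve}, $H^0(\cL(-L))=0$. Hence $h^2(\cL)=h^0(\sigma^*\cL(-L))=0$, and $H^0(\cL)$ injects into $H^0(\cL|_\Gamma)$. Writing $h^0(\cL|_\Gamma)=r+1$, we get
$$
r+1\ \ge\ 32k+32-2Q
$$
from \eqref{RR}. So it is enough to prove that
\begin{equation}\label{rbound}
r\ \le\ \frac{64k+1}3\,.
\end{equation}

We may assume that $r\ge2$. Let $A$ be the base point free part of $\cL|_\Gamma$. Its degree $\delta$ is at most $\deg\cL|_\Gamma=64k$, which is $g(\Gamma)-1$ by \eqref{genera}. Let $e$ be the degree of the map from $\Gamma$ onto its image in $\P^r$.

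If $e\ge3$ then $r\le\delta/3$.

If $e=1$ then Castelnuovo's lemma \cite[Chapter III, \S2]{ACGH} gives
$$
h^0(2A)\ \ge\ r+1+\min(\delta,2r-1).
$$
Clifford's theorem gives $\delta\ge2r$ and $h^0(2A)\le\delta+1$. So $3r\le\delta+1$.

If $e=2$ then $A$ is pulled back from a line bundle of degree at most $32k$, with $r+1$ sections, on the normalization $\Gamma'$ of the image. By Clifford's theorem and Riemann-Roch,
$$
r\ \le\ \max\big(16k,\ 32k-g(\Gamma')\big).
$$
Either $\Gamma\to\Gamma'$ is the double cover $\Gamma\to\Delta$, or the Castelnuovo-Severi inequality gives $g(\Gamma)\le2g(\Gamma')+2g(\Delta)+1$. In both cases $g(\Gamma')\ge12k-1$ by \eqref{genera}. So $r\le20k+1$.

Each of these three bounds implies \eqref{rbound}.
\end{proof}

Since $(41k+86)/6\ge(16k+46)/3$, Propositions \ref{odd} and \ref{even} prove Theorem \ref{thm:linear}. On $\P^3$ we do better by cutting with planes instead of quartics.

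\begin{prop}\label{plane}
If $B=\P^3$ then every rigid flux has $Q\ge751$.
\end{prop}

\begin{proof}
Take $m=7$, so that $\cL\otimes\sigma^*\cL\cong\O_S(28)$. Then $H^0(\cL(-2))=0$ by Lemma \ref{curve}. Let $C\subset\Sigma$ be a general plane section. It is a smooth plane curve of degree $32$, with smooth connected preimage $\widetilde C\subset S$.

For $j=0,1$, ratios of sections of $\cL(-j)$ are invariant by Corollary \ref{ratio}. So the restrictions of these sections to $\widetilde C$ define a linear system on $C$, of degree at most $32(14-j)$. By Noether's theorem \cite{Ha}, a divisor of degree at most $32i$ on $C$ has at most $\binom{i+2}2$ sections when $0\le i\le29$. Therefore
$$
h^0(\cL)\ \le\ \binom{16}2+\binom{15}2=225.
$$
Now \eqref{h0} with $k=64$ gives $Q\ge976-225$.
\end{proof}

\section{Proof of Theorem \ref{thm:nogo}}\label{sec:nogo}

In this section $B$ is a Fano threefold with $\Pic B=\Z H$ and $L=\iota H$, where $H$ is ample. Kodaira vanishing gives $H^1(B,jH)=0$ for all $j$, and Riemann-Roch gives $H^0(B,H)\ne0$. By Kobayashi and Ochiai \cite{KO} we have $\iota\le4$, with $B=\P^3$ if $\iota=4$ and $B$ a quadric if $\iota=3$.

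\begin{lemma}\label{lef}
If $\Sigma$ has Picard number one, then every $\sigma$-invariant divisor on $S$ is linearly equivalent to an integer multiple of $H$.
\end{lemma}

\begin{proof}
The smooth fivefold $V=\Tot(L\oplus3L)$ is open in the projective variety
$$
\overline V=\operatorname{Proj}\Big(\bigoplus\nolimits_{j\ge0}H^0(B,jL)\Big)[\xi,w],
\qquad\deg\xi=1,\quad\deg w=3.
$$
The equations \eqref{S} have no common zero on $\overline V\setminus V$. Suitable powers of them are linear forms in a projective embedding of $\overline V$. So $S$ is, as a set, a linear section of $\overline V$ of codimension $3$ contained in $V$.

The Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM} says that $V$ is $2$-connected relative to a small neighborhood of such a section. Since $S$ is compact and misses $\overline V\setminus V$, this neighborhood deformation retracts to $S$. As $V$ retracts to the simply connected variety $B$, we see that $S$ is simply connected and that $H_2(S,\Z)\to H_2(B,\Z)$ is onto. So $\Pic S$ is torsion-free, and $H$ is primitive in it.

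Finally $\Pic S=\NS(S)$ and $\NS(S)_\Q^\sigma=\NS(\Sigma)_\Q=\Q H$.
\end{proof}

\begin{prop}\label{chi}
If $\Sigma$ has Picard number one, then every rigid Freed-Witten flux has $\chi(\cL)\le2$.
\end{prop}

\begin{proof}
We may assume that $\chi(\cL)>0$, so that $H^0(\cL)\ne0$. Let $j\ge0$ be the largest integer for which $\cL(-jH)$ has a section $s\ne0$, and let $D$ be the divisor of $s$. The greatest common divisor of $D$ and $\sigma D$ is invariant. If it were nonzero then it would be a positive multiple of $H$ by Lemma \ref{lef}, contradicting the choice of $j$. So $D$ and $\sigma D$ have no common component.

Let $t\in H^0(\cL(jH))$. By Proposition \ref{deform} with $M=jH$, the rational section $t/s$ of $2jH$ is invariant. Its poles lie on both $D$ and $\sigma D$, so it has none. Thus
\begin{equation}\label{all}
H^0(\cL(jH))=s\cdot H^0(S,2jH)^+.
\end{equation}
Similarly, if $s'\in H^0(\cL(-jH))$ then taking $t=s'f$ for a nonzero $f\in H^0(B,2jH)$ shows that $s'/s$ is invariant. So it has no poles and is constant. By Serre duality,
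\begin{equation}\label{h2}
h^2(\cL(jH))=h^0(\cL(-jH))=1.
\end{equation}

It follows from \eqref{all} that $H^0(S,2jH)^-=0$. This space contains $\xi\cdot H^0(B,(2j-\iota)H)$, so $2j<\iota$. In particular $H^0(S,2jH)^+=H^0(B,2jH)$. Since $(H|_S)^2=16\iota H^3$, Riemann-Roch together with \eqref{all} and \eqref{h2} gives
$$
\chi(\cL)+8\iota j^2H^3\ =\ \chi(\cL(jH))\ \le\ h^0(B,2jH)+1.
$$

If $j>0$ then $j=1$ and $\iota\ge3$. The inequality then reads $\chi(\cL)+32\le11$ on $\P^3$, and $\chi(\cL)+48\le15$ on the quadric. Both contradict $\chi(\cL)>0$. So $j=0$ and $\chi(\cL)\le2$.
\end{proof}

By \eqref{magic}, the inequality $\chi(\cL)\le2$ says that $Q\ge\Qm+3$. This proves Theorem \ref{thm:nogo}.

\section{The tadpole conjecture}\label{sec:tadpole}

For D7-branes, the proposal of \cite{BBGL,BBG} consists of three assertions of increasing strength.
\begin{itemize}
\item The charge of a rigid flux is bounded below linearly in $n$.
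\item It exceeds $\Qm$, which is approximately $15n/58$.
\item It exceeds $n/3$ when $n$ is large.
\end{itemize}

Theorem \ref{thm:linear} proves the first for all the bases and fluxes considered here. Weak Fano threefolds form a bounded family, so the content lies in the explicit constant. Theorem \ref{thm:nogo} proves the second for Freed-Witten fluxes when $B$ and $\Sigma$ have Picard number one. We do not prove the third. Nor do we treat the corresponding conjecture for four-form flux on a Calabi-Yau fourfold away from the Sen limit, for which see \cite{GGHHP,GrM}.

The hypothesis on $\Sigma$ in Theorem \ref{thm:nogo} is a real restriction, since for $F=\gamma-\sigma\gamma$ the curve $\pi(\gamma)$ may define a new class on $\Sigma$. We have not been able to remove it. However, \eqref{h0} and Corollary \ref{ratio} show what an exception would have to look like, over any $B$. A rigid Freed-Witten flux with $Q\le\Qm$ forces $\Sigma$ to carry a linear system of Weil divisors $|N|$, without fixed part, such that
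$$
\dim|N|\ \ge\ \Qm-Q+3\qquad\text{and}\qquad K_\Sigma-2N\ \text{ is effective}.
$$
Moreover $\pi^*|N|$ must be the whole moving part of $|\cL|$. Whether this can happen remains open.

\end{document}
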